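\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title{Oscillatory Loomis--Whitney: Slow Decay and Large Sublevel Sets for Every Smooth Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the oscillatory Loomis--Whitney form on $\R^d$ with bounded inputs. The standard example limits its decay to $\lambda^{-1/d}$. We prove that no smooth phase decays faster than $\lambda^{-20\log d/d^2}$, and that sublevel sets are correspondingly large. The obstruction is smoothness itself. For $d\le k\le d^2/(16\log d)$, the best sublevel set exponent among $C^k$ phases is $(1+o(1))/k$ as $d\to\infty$, and the best decay exponent is comparable to $1/k$. For polynomials of degree $O(d)$, and for all smooth phases of convolution type, both exponents are exponentially small in $d$.
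\end{abstract}

\section{Introduction}

This paper concerns the multilinear form
\begin{equation*}
\Lambda_d(f_1,\dots,f_d)=\int_{\R^d}e^{i\lambda S(x)}\psi(x)\prod_{j=1}^d f_j(\hat x_j)\,dx,
\end{equation*}
where $\hat x_j\in\R^{d-1}$ is $x$ with its $j$th coordinate deleted. The phase $S$ is a real function on $[0,1]^d$, and $\psi\in C_0^\infty((0,1)^d)$ is fixed and not identically zero. We measure decay, and the size of the associated sublevel sets, by
\begin{align*}
N_S(\lambda)&=\sup\big\{|\Lambda_d(f_1,\dots,f_d)|:\|f_j\|_\infty\le1\big\},\\
V_S(\epsilon)&=\sup_{g_1,\dots,g_d}\Big|\Big\{x\in[0,1]^d:\Big|S(x)-\sum_{j=1}^dg_j(\hat x_j)\Big|\le\epsilon\Big\}\Big|,
\end{align*}
where the $g_j$ are arbitrary real Borel functions.

Christ--Li--Tao--Thiele \cite{CLTT} proved power decay of $N_S$ for every polynomial that is not of the form $\sum_j g_j(\hat x_j)$. They also raised the next question: what is the optimal power?

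For $d=2$ and $\partial_1\partial_2S\ne0$ the answer is $\lambda^{-1/2}$, by H\"ormander \cite{Hor}. Suppose now that $d\ge3$, that $S$ is smooth, and that $\partial_1\cdots\partial_dS\neq0$ on the cube. Gilula--O'Neill--Xiao \cite[Section 4]{GOX} proved
\begin{equation}\label{eq:GOX}
N_S(\lambda)\lesssim\lambda^{-2^{1-d}},
\end{equation}
by an iteration of Cauchy--Schwarz related to that of Carbery--Christ--Wright \cite{CCW}. Their estimates are sharp for certain finite Lebesgue exponents. They left the case of bounded functions open, noting that the examples known to them only rule out decay faster than $\lambda^{-1/d}$.

The exponent $1/d$ is the one predicted by scaling, and in the plane the analogous prediction has just been confirmed for several higher mixed derivatives by Chen--Silier--Zhang \cite{CSZ}. Dense sets without boxes \cite{KKM,CPZ,Men} limit what can be proved by counting boxes, but they are not constructed as sublevel sets of a prescribed phase. One might therefore hope for the rate $\lambda^{-1/d}$ at least for generic or well chosen phases. Our main theorem shows that every smooth phase misses this exponent by a factor of order at least $d/\log d$.

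\begin{theorem}[Slow decay for every smooth phase]\label{thm:main}
Let $d\ge3$ and $S\in C^\infty([0,1]^d)$. For all $\lambda\ge2$ and $0<\epsilon<1$,
\begin{equation}\label{eq:lower}
N_S(\lambda)\gtrsim\lambda^{-\theta}\qquad\text{and}\qquad V_S(\epsilon)\gtrsim\epsilon^{\theta},
\end{equation}
where $\theta=20\log d/d^2$ and the implicit constants are independent of $\lambda$ and $\epsilon$.
\end{theorem}

This follows from a two-sided result for phases of finite smoothness. Put
\begin{equation*}
\kappa(d,k)=4d^2\exp\Big(-\frac{d^2}{4k}\Big).
\end{equation*}

\begin{theorem}[Smoothness limits decay]\label{thm:Ck}
Let $k\ge d\ge3$ be integers.
\begin{itemize}
\item[(i)] Every $S\in C^k([0,1]^d)$ satisfies \eqref{eq:lower} with $\theta=\frac1k+\kappa(d,k)$.
\item[(ii)] There is a dense set of $S\in C^k([0,1]^d)$ such that, for every $\gamma>0$,
\begin{equation*}
N_S(\lambda)\lesssim_\gamma\lambda^{-\frac1{2(k+\gamma)}}\qquad\text{and}\qquad V_S(\epsilon)\lesssim_\gamma\epsilon^{\frac1{k+\gamma}}.
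\end{equation*}
\end{itemize}
\end{theorem}

If $k\le d^2/(16\log d)$, then $\kappa(d,k)\le4/d^2$. Throughout this range the supremum of the sublevel set exponents of $C^k$ phases therefore lies between
\begin{equation*}
\frac1k\qquad\text{and}\qquad\frac1k\Big(1+\frac1{4\log d}\Big),
\end{equation*}
and the supremum of the decay exponents is determined up to a further factor of $2$. In particular, for large $d$ there are $C^d$ phases with $\partial_1\cdots\partial_dS\ge1$ that decay faster than every smooth phase.

For structured phases the method gives much more.

\begin{theorem}[Exponentially small exponents]\label{thm:structured}
Let $d\ge3$. The bounds \eqref{eq:lower} hold in each of the following cases.
\begin{itemize}
\item[(i)] $S$ is a polynomial of degree at most $D$, where $D\ge d$, and $\theta=\kappa(d,D)$.
\item[(ii)] $S=\Theta(\ell_1,\dots,\ell_r)$, where $\Theta\in C^\infty(\R^r)$ and each $\ell_\mu$ is a sum of smooth functions of one coordinate each, and
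\begin{equation*}
\theta=3\Big(d\Big/\tbinom d{\lfloor d/2\rfloor}\Big)^{1/(r+1)}.
\end{equation*}
\end{itemize}
\end{theorem}

For example, consider a polynomial of degree $O(d)$, a smooth phase $\Theta(x_1+\dots+x_d)$, or a smooth phase $\Theta(|x|^2)$. If its mixed derivative does not vanish, then by \eqref{eq:GOX} its optimal decay exponent lies between $2^{1-d}$ and $2^{-cd}$ for large $d$. The exponential loss in \eqref{eq:GOX} is thus unavoidable for each of these phases individually.

The main theorem of \cite{GOX} is an estimate
\begin{equation}\label{eq:newton}
|\Lambda_d(f_1,\dots,f_d)|\lesssim\lambda^{-1/\delta}\log^d(2+\lambda)\prod_{j=1}^d\|f_j\|_{p_j}
\end{equation}
for nondegenerate real analytic phases and a range of $p_j$. Here $\delta$ is a Newton distance depending on $S$ and the $p_j$, and it is assumed that $\delta\ge2^{d-1}$. Functions bounded by $1$ on a cube are bounded in every $L^p$. After an affine change of each coordinate, our theorems therefore give the following.

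\begin{corollary}
For every real analytic phase, every nonzero cutoff and all exponents $p_j$, the estimate \eqref{eq:newton} is false when $\delta<d^2/(20\log d)$. For every polynomial of degree at most $D$, where $D\ge d$, it is false when $\delta<1/\kappa(d,D)$.
\end{corollary}

We do not determine the exact decay exponent of a nondegenerate smooth phase. The gap between $2^{1-d}$ and $20\log d/d^2$ remains, as does the factor $2$ in Theorem \ref{thm:Ck}. Our results concern large $d$, and we have not optimized constants: Theorem \ref{thm:main} improves on $1/d$ when $d\ge90$.

The proofs borrow a point of view from the number-on-the-forehead model of Chandra--Furst--Lipton \cite{CFL}, in which player $j$ sees $\hat x_j$. In that model \eqref{eq:GOX} corresponds to the lower bound of Babai--Nisan--Szegedy \cite{BNS}. Grolmusz \cite{Gro} showed that an exponential loss is necessary for the generalized inner product over $\mathbb F_2$. His protocol and later ones for small alphabets \cite{BGKL,Ham} are the closest precedents for our construction, although we do not use them. Lemma \ref{lem:glue} is the folklore observation that announcing a sum tells each player the missing summand. Splitting a long product by the Chinese remainder theorem is a standard device; see \cite{BCH}. The proof of Theorem \ref{thm:Ck}(ii) combines a union bound of Salem--Zygmund type \cite{Kah} with an entropy count in the spirit of Vitushkin's and Kolmogorov's work on superpositions (see \cite{KT}).

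Section \ref{sec:background} reduces \eqref{eq:lower} to the construction of certain partitions of the cube, explains where $d^2$ comes from, and proves Theorem \ref{thm:Ck}(ii). We build the partitions for integer-valued phases in Section \ref{sec:integer} and for polynomials in Section \ref{sec:poly}. Section \ref{sec:proof} applies these results on small cubes and optimizes the scale.

\subsection{Notation and conventions}
\begin{itemize}
\item Throughout, $d\ge3$, $Q=[0,1)^d$ and $[d]=\{1,\dots,d\}$. Logarithms are natural, and all functions are Borel.
\item For $A\subset[d]$ we write $x_A=(x_i)_{i\in A}$ and $A^c=[d]\setminus A$.
\item Given an integer $L\ge1$, we write $Q_a=(a+Q)/L$ for $a\in\{0,\dots,L-1\}^d$.
\item Implicit constants may depend on $d,k,S,\psi$ and other fixed data, but not on $\lambda$, $\epsilon$ or $L$.
\end{itemize}

\section{Background}\label{sec:background}

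\subsection{Degeneracy and admissible partitions}

Let $G$ be an abelian group. Following \cite{CLTT}, we call a $G$-valued function on a cube \emph{degenerate} if it has the form $\sum_jF_j(\hat x_j)$. A subset of the cube is \emph{admissible} if it is the zero set of a degenerate function with values in a finite abelian group. Every level set of such a function is admissible, and so is the empty set. Taking products of groups shows that finite intersections of admissible sets are admissible.

An \emph{$\epsilon$-partition} for $S$ is a partition of the cube into admissible sets $E_\nu$, together with degenerate real functions $g_\nu$, such that $|S-g_\nu|\le\epsilon$ on $E_\nu$. These notions are invariant under affine changes of each coordinate. We say that $S$ has \emph{cost at most $\theta$} if, for every $0<\epsilon<1$, it has an $\epsilon$-partition with $O(\epsilon^{-\theta})$ parts.

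\begin{lemma}\label{lem:cost}
If $S$ has cost at most $\theta$ on $Q$, then \eqref{eq:lower} holds.
\end{lemma}

\begin{proof}
The largest part of an $\epsilon$-partition gives the bound for $V_S$.

For $N_S$, choose $\zeta\in\R^d$ such that $\psi_0(x)=e^{-i\zeta\cdot x}\psi(x)$ has integral $I\ne0$. Let $\epsilon=|I|/(2\lambda\|\psi\|_1)$, and take an $\epsilon$-partition with $K\lesssim\lambda^\theta$ parts. Then
\begin{equation*}
\Big|I-\sum_\nu\int_{E_\nu}e^{i\lambda(S-g_\nu)}\psi_0\Big|\le\lambda\epsilon\|\psi\|_1=\frac{|I|}2,
\end{equation*}
so some term of the sum has modulus at least $|I|/(2K)$. Write the corresponding part as $E_\nu=\{\Phi=0\}$, where $\Phi$ is degenerate with values in a finite abelian group $G$. Its indicator function is the average of $\chi\circ\Phi$ over the characters $\chi$ of $G$. Hence, for some $\chi$,
\begin{equation*}
\Big|\int e^{i\lambda S(x)}\psi(x)\,e^{-i\zeta\cdot x}e^{-i\lambda g_\nu(x)}\chi(\Phi(x))\,dx\Big|\ge\frac{|I|}{2K}.
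\end{equation*}
Each of the last three factors of the integrand is a product of unimodular functions of $\hat x_1,\dots,\hat x_d$.
\end{proof}

Localizing to $L^d$ subcubes multiplies the number of parts by only $L$.

\begin{lemma}\label{lem:glue}
If $S$ has an $\epsilon$-partition with at most $K$ parts on each $Q_a$, then it has one with at most $LK$ parts on $Q$.
\end{lemma}

\begin{proof}
For $c\in\Z/L\Z$, the set
\begin{equation*}
Z_c=\Big\{x\in Q:\sum_i\lfloor Lx_i\rfloor\equiv c\pmod L\Big\}
\end{equation*}
is admissible. Let $a^{j,c}(\hat x_j)$ be the unique index $a$ such that $a_i=\lfloor Lx_i\rfloor$ for $i\ne j$ and $\sum_ia_i\equiv c$. Suppose that $F_a=\sum_jF_{a,j}(\hat x_j)$ is degenerate on $Q_a$ for each $a$, with values in a common group. Then
\begin{equation*}
F^c(x)=\sum_jF_{a^{j,c}(\hat x_j),\,j}(\hat x_j)
\end{equation*}
is degenerate on $Q$, and it equals $F_a$ on every $Q_a\subset Z_c$.

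Label the parts in $Q_a$ as $E_{a,\nu}=\{\Phi_{a,\nu}=0\}$, $1\le\nu\le K$, allowing empty parts. Let $g_{a,\nu}$ be the approximating functions. We may assume that all $\Phi_{a,\nu}$ take values in one finite group, namely the product of those that occur. For each $\nu$, the construction above produces degenerate functions $\Phi_\nu^c$ and $g_\nu^c$. The $LK$ sets $Z_c\cap\{\Phi_\nu^c=0\}$, with the functions $g_\nu^c$, form an $\epsilon$-partition of $Q$.
\end{proof}

A monomial of degree less than $d$ omits a variable, so every polynomial of degree less than $d$ is degenerate. Taylor's theorem and Lemma \ref{lem:glue}, with $L\approx\epsilon^{-1/d}$ and $K=1$, recover the standard obstruction:
\begin{equation}\label{eq:knapp}
\text{every $S\in C^d([0,1]^d)$ has cost at most $1/d$.}
\end{equation}

\subsection{Intuition: Why the exponent should be at most about $d^{-2}$}

This subsection is motivation only. Expanding to order $k$ instead of $d$ lowers the cost of localization to $1/k$, but leaves an arbitrary polynomial of degree less than $k$ on each subcube.

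Split the variables into a set $A$ of size $s$ and its complement. A polynomial is then a sum of products $T(x_A)U(x_{A^c})$, with $T$ a monomial. Lemma \ref{lem:antichain} will show that a single equation makes $\binom ds$ such products degenerate simultaneously, provided they use different sets $A$. The Chinese remainder theorem lets us spread the work evenly over all $A$.

A monomial of degree $k$ has degree about $ks/d$ in a typical set of $s$ variables, so about $\binom{ks/d}s$ monomials $T$ are needed. This number is exponentially smaller than $\binom ds$ when $s$ is a small multiple of $d^2/k$. Up to powers of $d$ in the second term, the total cost is $1/k+e^{-cd^2/k}$. This suggests taking $k\approx d^2/\log d$.

\subsection{Sharpness of Theorem \ref{thm:Ck}}

We now prove Theorem \ref{thm:Ck}(ii). Fix $S_0\in C^k([0,1]^d)$ and $\eta>0$. Choose a real $\varphi\in C_0^\infty((-1,2)^d)$ equal to $1$ on $[0,1]^d$. For $l\ge0$ and $a\in\{0,\dots,2^l-1\}^d$ put
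\begin{equation*}
\varphi_{l,a}(x)=\varphi(2^lx-a),\qquad t_l=\eta(l+1)^{-2}2^{-lk}.
\end{equation*}
Let the $\xi_{l,a}$ be independent random variables with a common smooth density supported in $[-1,1]$, and define
\begin{equation*}
S=S_0+\sum_{l,a}t_l\,\xi_{l,a}\,\varphi_{l,a}.
\end{equation*}
At each level the bumps have bounded overlap, so $\|S-S_0\|_{C^k}\le C_{d,k}\eta$ for every outcome. In particular $|S|\le B$ for a nonrandom $B$. Since $S_0$ and $\eta$ are arbitrary, it suffices to prove both estimates almost surely for each fixed rational $\gamma\in(0,1)$.

Below, $L=2^m$ is large. For $y\in Q$, let $\Gamma_y$ be the grid of points $p_a=(a+y)/L$, $a\in\{0,\dots,L-1\}^d$. For bounded $F$ we have
\begin{equation}\label{eq:grid}
\int_QF=\int_QL^{-d}\sum_{p\in\Gamma_y}F(p)\,dy.
\end{equation}

\begin{lemma}\label{lem:ball}
Let $z_1,\dots,z_n$ be distinct points of $\Gamma_y$. Put $\rho_1=1$ and $\rho_i=\min_{i'<i}|z_i-z_{i'}|_\infty$ for $i>1$. For all $v\in\R^n$ and $\epsilon>0$,
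\begin{equation*}
\PP\big(|S(z_i)-v_i|\le2\epsilon\text{ for all }i\big)\le\prod_{i=1}^nCm^2\epsilon\rho_i^{-k},
\end{equation*}
where $C$ is independent of $n$, $m$ and the points.
\end{lemma}

\begin{proof}
Let $l_i$ be the least integer with $2^{1-l_i}\le\rho_i$. Since $1/L\le\rho_i\le1$, we have $1\le l_i\le m+1$ and $t_{l_i}\gtrsim m^{-2}\rho_i^k$. Let $\varphi_i$ be the bump of level $l_i$ belonging to the dyadic cube that contains $z_i$, and let $\xi_i$ be its random coefficient.

Then $\varphi_i(z_i)=1$, and $\varphi_i$ vanishes at every point whose $\ell^\infty$ distance from $z_i$ is at least $2^{1-l_i}$. In particular it vanishes at $z_1,\dots,z_{i-1}$, so these $n$ bumps are distinct. Condition on the coefficients of all other bumps. Now $S(z_i)$ equals $t_{l_i}\xi_i$ plus a function of $\xi_1,\dots,\xi_{i-1}$. Given those variables, the $i$th inequality has probability $O(\epsilon/t_{l_i})$. Multiplying these bounds proves the lemma.
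\end{proof}

\begin{proof}[Proof of the sublevel set estimate]
Let $\epsilon=L^{-k-\gamma}$ and $n=KL^{d-1}$, where $K$ is an integer with $K\gamma/2\ge(k+2)d+2$. Call $y$ \emph{bad} if some degenerate real function is within $\epsilon$ of $S$ at $n$ points of $\Gamma_y$.

Fix a set $E\subset\Gamma_y$ of $n$ points. The restrictions to $E$ of degenerate functions form a vector space of dimension at most $dL^{d-1}$. In the supremum norm, its ball of radius $B+1$ has an $\epsilon$-net of size at most
\begin{equation*}
\big(1+2(B+1)/\epsilon\big)^{dL^{d-1}}\le L^{(k+2)dL^{d-1}}=:\mathcal M.
\end{equation*}
Order $E$ in any way and apply Lemma \ref{lem:ball} to each element of the net. Because $L\rho_i\ge1$ and $k\ge d$, the probability that $E$ witnesses that $y$ is bad is at most
\begin{equation*}
\mathcal M\,(Cm^2L^{-\gamma})^n\prod_{i=1}^n(L\rho_i)^{-d}.
\end{equation*}

We sum the last product over all ordered $n$-tuples of distinct points. The sum over $z_1$ equals $1$. Given $z_1,\dots,z_{i-1}$, the sum over $z_i$ is at most
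\begin{equation*}
(i-1)\sum_{u\in\Z^d,\ 0<|u|_\infty\le L}|u|_\infty^{-d}\lesssim(i-1)m.
\end{equation*}
The total is at most $n!\,(Cm)^n$, and each set $E$ has been counted $n!$ times. For large $L$ it follows that
\begin{equation*}
\PP(y\text{ is bad})\le\mathcal M\,(Cm^3L^{-\gamma})^n\le\mathcal M L^{-\gamma n/2}\le L^{-2}.
\end{equation*}

By Fubini's theorem and Markov's inequality, the bad $y$ have measure at most $1/L$, except with probability $1/L$. By the Borel--Cantelli lemma this holds almost surely for all large $m$. Then \eqref{eq:grid} gives $V_S(L^{-k-\gamma})\le(K+1)/L$. Since $V_S$ is monotone, the estimate follows.
\end{proof}

\begin{proof}[Proof of the decay estimate]
Given a large $\lambda$, choose $L=2^m$ with $L\le\lambda^{1/(k+\gamma)}<2L$. Then $\lambda t_m\gtrsim m^{-2}L^\gamma$. Since the density is smooth, $\mu=\mathbb E\,e^{i\lambda t_m\xi_{m,a}}$ satisfies $|\mu|\lesssim1/L$.

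Fix $y$ and a residue class $\mathcal C$ of indices $a$ modulo $2\Z^d$. For $a,a'\in\mathcal C$, the value $\varphi_{m,a'}(p_a)$ is $1$ if $a=a'$ and $0$ otherwise. Condition on all coefficients except the $\xi_{m,a}$ with $a\in\mathcal C$. For $a\in\mathcal C$ we then have
\begin{equation*}
e^{i\lambda S(p_a)}\psi(p_a)=c_a(X_a+\mu),
\end{equation*}
where $|c_a|\le\|\psi\|_\infty$, and the $X_a=e^{i\lambda t_m\xi_{m,a}}-\mu$ are independent, have mean zero, and are bounded by $2$. Consider
\begin{equation*}
\sup_{|f_j|\le1}\Big|\sum_{a\in\mathcal C}c_aX_a\prod_jf_j(\hat a_j)\Big|.
\end{equation*}
By multilinearity this is at most $2^d$ times the maximum over $\pm1$-valued $f_j$, and there are at most $2^{dL^{d-1}}$ such choices. For each of them, Hoeffding's inequality shows that the sum exceeds $C_1L^{d-1/2}$ in modulus with probability at most $4\exp(-cC_1^2L^{d-1})$.

Take $C_1$ large and add up the $2^d$ classes. Outside an event of probability $e^{-L}$,
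\begin{equation*}
\sup_{|f_j|\le1}\Big|L^{-d}\sum_{p\in\Gamma_y}e^{i\lambda S(p)}\psi(p)\prod_jf_j(\hat p_j)\Big|\lesssim L^{-1/2}.
\end{equation*}
By Markov's inequality, the $y$ for which this fails have measure at most $1/L$, except with probability $Le^{-L}$. Outside that event, \eqref{eq:grid} gives $N_S(\lambda)\lesssim L^{-1/2}$.

These exceptional probabilities are summable along the sequence $\lambda=\sqrt n$. Almost surely, then, the desired bound holds along this sequence. It extends to all $\lambda$, because $N_S$ is Lipschitz in $\lambda$ and the gaps of the sequence are $O(1/\lambda)$.
\end{proof}

\section{Local Estimates for Integer-Valued Phases}\label{sec:integer}

In this section $1\le s\le d-1$. The gain in all of our constructions comes from the following identity.

\begin{lemma}\label{lem:antichain}
Let $A_1,\dots,A_n$ be distinct subsets of $[d]$ of size $s$. Let $T_i$ be a real function of $x_{A_i}$, and let $U_i$ be a real function of $x_{A_i^c}$. On each level set of $T_1+\dots+T_n$, every product $T_iU_i$ agrees with a degenerate function.
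\end{lemma}

\begin{proof}
On the set where $T_1+\dots+T_n=c$,
\begin{equation*}
T_iU_i=cU_i-\sum_{i'\ne i}T_{i'}U_i.
\end{equation*}
The first term on the right is independent of $x_j$ for $j\in A_i$. The term $T_{i'}U_i$ is independent of $x_j$ for $j\in A_i\setminus A_{i'}$. This set is nonempty, since $A_i$ and $A_{i'}$ are distinct and have the same size.
\end{proof}

To use the lemma on a single function, we decompose that function in many ways and use each decomposition modulo a different integer.

\begin{proposition}\label{prop:integer}
Let $P:Q\to\Z$ satisfy $|P|\le H$, where $H\ge1$. Let $I_1,\dots,I_R$ be disjoint finite index sets, and suppose that for each $1\le r\le R$,
\begin{equation*}
P(x)=\sum_{\iota\in I_r}T_\iota(x_{A_\iota})\,U_\iota(x_{A_\iota^c}),
\end{equation*}
where $|A_\iota|=s$ and $T_\iota,U_\iota$ are integer-valued. Suppose that each subset of $[d]$ occurs as $A_\iota$ for at most $J$ indices $\iota\in I_1\cup\dots\cup I_R$.

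Then $Q$ can be partitioned into at most $C_{d,R,J}H^{J/R}$ admissible sets, on each of which $P$ equals a degenerate real function.
\end{proposition}

\begin{proof}
\textbf{Step 1: The moduli.} Let $t=\lceil(4H)^{1/R}\rceil$ and $q_r=1+rR!\,t$. These integers are pairwise coprime. Indeed, a prime dividing $q_r$ and $q_{r'}$, with $r\neq r'$, divides $(r-r')R!\,t$. Since $0<|r-r'|<R$, it then divides $R!\,t$, which is coprime to $q_r$.

Put $M=q_1\cdots q_R$ and $q=q_R$. Then $M\ge4H$ and $q\le C_RH^{1/R}$. By B\'ezout's identity there are integers $e_r$ with $1/M=\sum_re_r/q_r$. For $\iota\in I_r$, let $\widetilde T_\iota\in\{0,\dots,q_r-1\}$ be the residue of $T_\iota$ modulo $q_r$. It is still a function of $x_{A_\iota}$. Using the $r$th decomposition of $P$ in the $r$th term, we obtain
\begin{equation}\label{eq:crt}
\frac PM=\sum_{r=1}^R\frac{e_rP}{q_r}\equiv\sum_{r=1}^R\sum_{\iota\in I_r}\widetilde T_\iota\cdot\frac{e_rU_\iota}{q_r}\pmod1.
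\end{equation}

\textbf{Step 2: Degeneracy modulo one.} By hypothesis, we can divide $I_1\cup\dots\cup I_R$ into batches $B_1,\dots,B_J$ such that the sets $A_\iota$ within each batch are distinct. Define
\begin{equation*}
\Phi_\nu=\sum_{\iota\in B_\nu}\widetilde T_\iota,\qquad1\le\nu\le J.
\end{equation*}
This sum is taken in $\Z$, although its terms are residues to different moduli. Each $\Phi_\nu$ is degenerate, because $s<d$, and takes values in $\{0,\dots,2^dq-1\}$. The level sets of $(\Phi_1,\dots,\Phi_J)$ are therefore those of its reduction to $(\Z/2^dq\Z)^J$. They are admissible, and there are at most $(2^dq)^J$ of them.

Let $E$ be one of these level sets. Apply Lemma \ref{lem:antichain} to each batch. It shows that the right side of \eqref{eq:crt} agrees on $E$ with a degenerate function $\sum_jh_j(\hat x_j)$. Replace each $h_j$ by its fractional part. Then $0\le h_j<1$ and
\begin{equation*}
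z:=\frac PM-\sum_jh_j\in\Z\qquad\text{on }E.
\end{equation*}

\textbf{Step 3: Removing the integer part.} The map $(\lfloor2dh_1\rfloor,\dots,\lfloor2dh_d\rfloor)$ into $(\Z/2d\Z)^d$ is degenerate, since its $j$th component depends only on $\hat x_j$. Its level sets divide $E$ into at most $(2d)^d$ admissible sets.

At any two points of one such set, the values of $\sum_jh_j$ differ by less than $1/2$. The values of $P/M$ differ by at most $1/2$, since $M\ge4H$. So the integer $z$ is constant on this set, and $P=M(z+\sum_jh_j)$ agrees there with a degenerate function. The total number of parts is at most $(2d)^d(2^dq)^J\le C_{d,R,J}H^{J/R}$.
\end{proof}

\section{Local Estimates for Polynomials}\label{sec:poly}

\subsection{The Case of Arbitrary Coefficients}

The Taylor polynomials we must treat have far more than $2^d$ monomials, so we cannot afford to handle the monomials one at a time. Instead we group them by their exponents on a small set of variables.

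\begin{proposition}\label{prop:poly}
Let $D\ge d$, $b\ge2$ and $s\ge1$ be integers with $bs\le d$. Let $S$ be a real polynomial of degree at most $D$ whose coefficients are bounded by $B$. Then $S$ has cost at most
\begin{equation*}
(d+1)\,b\,\binom{\lfloor D/b\rfloor}s\Big/\binom ds
\end{equation*}
on $Q$, with an implicit constant depending only on $d,D,B$.
\end{proposition}

\begin{proof}
Monomials that omit a variable are degenerate. We may therefore assume that $S=\sum_\alpha c_\alpha x^\alpha$, where the sum is over $|\alpha|\le D$ with every $\alpha_i\ge1$. For an integer $N\ge1$ let
\begin{equation*}
P(x)=\sum_\alpha\lfloor Nc_\alpha\rfloor\prod_{i=1}^d\lfloor Nx_i^{\alpha_i}\rfloor.
\end{equation*}
On $Q$ we have $|P|\le CN^{d+1}$ and $|S-N^{-d-1}P|\le C/N$, where $C=C(d,D,B)\geq1$. Take $N=\lceil C/\epsilon\rceil$.

We give one decomposition of $P$ for each ordered $b$-tuple $(A_1,\dots,A_b)$ of pairwise disjoint $s$-element subsets of $[d]$. Let $R$ be the number of such tuples, and fix one of them. By disjointness, every $\alpha$ satisfies $|\alpha_{A_\mu}|\le D/b$ for some $\mu$. Assign $\alpha$ to the first such $\mu$, and collect the terms that have the same $\mu$ and the same restriction $\beta=\alpha_{A_\mu}$. This gives
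\begin{equation*}
P(x)=\sum_{\mu=1}^b\sum_\beta\Big(\prod_{i\in A_\mu}\lfloor Nx_i^{\beta_i}\rfloor\Big)U_{\mu,\beta}(x_{A_\mu^c}),
\end{equation*}
where each $U_{\mu,\beta}$ is integer-valued, possibly zero. Here $\beta$ runs over the $s$-tuples of positive integers with sum at most $\lfloor D/b\rfloor$. There are exactly $w=\binom{\lfloor D/b\rfloor}s$ of these.

By symmetry, each $s$-element set appears in exactly $Rb/\binom ds$ of the tuples. Proposition \ref{prop:integer} therefore applies with $J=wRb/\binom ds$ and $H\lesssim\epsilon^{-d-1}$. It yields an $\epsilon$-partition for $S$ with $O(\epsilon^{-(d+1)J/R})$ parts, as claimed.
\end{proof}

\begin{corollary}\label{cor:poly}
If $d\le D\le d^2/4$, then the polynomials in Proposition \ref{prop:poly} have cost at most $\kappa(d,D)$, with an implicit constant depending only on $d,D,B$.
\end{corollary}

\begin{proof}
Take $b=\lceil eD/d\rceil$ and $s=\lfloor d/b\rfloor$. Then $3\le b\le4D/d\le d$, so $s\ge1$ and $s\ge d^2/(4D)-1$. Also $u=\lfloor D/b\rfloor$ satisfies $u\le d/e$. Hence
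\begin{equation*}
\binom us\Big/\binom ds\le\Big(\frac ud\Big)^s\le e^{-s}\le e\cdot e^{-d^2/(4D)}.
\end{equation*}
Finally, $e(d+1)b\le e(d+1)d\le4d^2$.
\end{proof}

\subsection{The Case of Few Terms}

\begin{proposition}\label{prop:few}
Let $S=\sum_{l=1}^m\prod_{i=1}^du_{l,i}(x_i)$, where the $u_{l,i}$ are real and bounded by $B$. Then $S$ has cost at most $dm/\binom d{\lfloor d/2\rfloor}$, with an implicit constant depending only on $d,m,B$.
\end{proposition}

\begin{proof}
Let $P=\sum_l\prod_i\lfloor Nu_{l,i}(x_i)\rfloor$. For a suitable $N\approx1/\epsilon$ we have $|S-N^{-d}P|\le\epsilon$ and $|P|\lesssim\epsilon^{-d}$. For every set $A$ of size $s=\lfloor d/2\rfloor$, each of the $m$ terms of $P$ is an integer-valued function of $x_A$ times an integer-valued function of $x_{A^c}$. Apply Proposition \ref{prop:integer} with $R=\binom ds$ and $J=m$.
\end{proof}

\section{Optimization and Proof of Main Theorems}\label{sec:proof}

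By Lemma \ref{lem:cost}, it suffices in each case to bound the cost of $S$.

\begin{proof}[Proof of Theorem \ref{thm:Ck}(i)]
If $k>d^2/4$, then $\kappa(d,k)>1$ and \eqref{eq:knapp} suffices. Suppose that $k\le d^2/4$.

On $Q_a$, the phase differs by $O(L^{-k})$ from its Taylor polynomial of degree $k-1$ at $a/L$. Choose $L\approx\epsilon^{-1/k}$ so that this error is at most $\epsilon/2$. In the variable $Lx-a\in Q$, the coefficients of the Taylor polynomial are bounded independently of $a$ and $L$. By Corollary \ref{cor:poly} with $D=k$, it has an $\epsilon/2$-partition with $O(\epsilon^{-\kappa(d,k)})$ parts, uniformly in $a$. This is an $\epsilon$-partition for $S$ on $Q_a$. Lemma \ref{lem:glue} now gives an $\epsilon$-partition of $Q$ with $O(\epsilon^{-1/k-\kappa(d,k)})$ parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $d\le20\log d$, then $1/d\le20\log d/d^2$ and \eqref{eq:knapp} suffices. Otherwise $d>20$, and
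\begin{equation*}
k=\Big\lfloor\frac{d^2}{16\log d}\Big\rfloor
\end{equation*}
satisfies $k\ge d$. For this $k$,
\begin{equation*}
\frac1k\le\Big(1+\frac1k\Big)\frac{16\log d}{d^2}\le\frac{17\log d}{d^2},\qquad\kappa(d,k)\le\frac4{d^2}\le\frac{2\log d}{d^2}.
\end{equation*}
The theorem follows from Theorem \ref{thm:Ck}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structured}]
Part (i) follows from Corollary \ref{cor:poly} when $D\le d^2/4$, and from \eqref{eq:knapp} otherwise.

For part (ii), put $v_\mu=e^{\ell_\mu}$. Each $v_\mu$ is a product of smooth positive functions of one coordinate each. We have $S=\widetilde\Theta(v)$, where
\begin{equation*}
\widetilde\Theta(v)=\Theta(\log v_1,\dots,\log v_r)
\end{equation*}
is smooth on $(0,\infty)^r$. The range of $v$ lies in a compact box in this orthant, and $v$ varies by $O(1/L)$ on each $Q_a$.

Fix an integer $k\ge1$ and expand $\widetilde\Theta$ to degree $k-1$ about $v(a/L)$. On $Q_a$, this approximates $S$ to within $O(L^{-k})$ by a linear combination of at most $k^r$ monomials in $v$, with uniformly bounded coefficients. Each monomial is a product of bounded functions of one coordinate each. Take $L\approx\epsilon^{-1/k}$ as before. By Proposition \ref{prop:few} and Lemma \ref{lem:glue}, the cost of $S$ is at most
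\begin{equation*}
\frac1k+\frac{k^r}W,\qquad\text{where }W=\frac1d\binom d{\lfloor d/2\rfloor}\ge1.
\end{equation*}
The choice $k=\lfloor W^{1/(r+1)}\rfloor\ge\frac12W^{1/(r+1)}$ bounds this by $3W^{-1/(r+1)}$.
\end{proof}

\end{document}
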